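\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\PIII}{${\rm P}_{\rm III'}$}

\begin{document}
\title[Transformations of every square degree]{Transformations of Every Square Degree for Painlev\'e's Third Transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte's transformation of the third Painlev\'e transcendent scales the independent variable by $4$ and links two particular parameter sets. We extend it to canonical transformations with scale factor $n^2$, for every positive integer $n$, between any two parameter sets. These are series with rational coefficients, asymptotic to exact maps between transcendents. Up to sign no other scale factor is possible, and the series converge only in the cases of B\"acklund and Witte. The product identity for $\tau$-functions extends to $n^2$ factors, with explicit exponents.
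\end{abstract}

\maketitle

An elliptic function has a multiplication formula for every integer $n$. The Painlev\'e transcendents resemble elliptic functions near infinity, yet only a handful of transformations that rescale their argument have come to light, beginning with that of Gambier \cite{Ga} for ${\rm P}_{\rm II}$. For \PIII\ Witte \cite{Wi} found that if $Q(T)$ is a solution with parameters $(-1,0)$, then
\begin{equation}\label{witte}
 t=4T,\qquad q(t)=-2TQ\,\frac{Q-2T\,dQ/dT}{Q^4-T^2}
\end{equation}
is a solution with parameters $(0,0)$. This map is canonical and of degree four, and it factorises the $\tau$-function of $q$ into four $\tau$-functions and a power of $T$.

Tsuda, Okamoto and Sakai \cite{TOS} classified the maps of this kind that arise as quotients of the space of initial conditions, the so-called foldings. Bershtein and Shchechkin \cite{BS} did the same for the $q$-difference equations. Foldings have low degree and need special parameters, and independence theorems such as those of \cite{FN,EN} leave little room for further algebraic transformations. For ${\rm P}_{\rm VI}$ a link with isogenies is known. Manin \cite{Ma} identified the quadratic transformation with Landen's, and Mazzocco and Vidunas \cite{MV} studied isogenies in Picard's case, which is solved by elliptic functions.

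In this note we free Witte's theorem from both of its restrictions, the degree and the parameters, by allowing series in $T^{-1/2}$ whose coefficients are rational in the scaled dependent variables.
\begin{itemize}
\item For every $n\ge1$ and any two parameter sets there is such a transformation with $t=n^2T$. It is canonical, of degree $n^2$, and \eqref{witte} is a special case (Proposition \ref{main}).
\item Up to point symmetries there are no others (Proposition \ref{complete}).
\item Each series is the asymptotic expansion of an exact holomorphic $n^2$-to-one canonical map between transcendents (Proposition \ref{exact}).
\item The series converges only if it is a B\"acklund transformation, or \eqref{witte} composed with B\"acklund transformations (Proposition \ref{diverge}). Thus the passage from closed formulae to series cannot be avoided.
\item The $\tau$-function of the image is a product of $n^2$ $\tau$-functions, up to a factor that we determine to leading order (Proposition \ref{tau}).
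\end{itemize}

Our tool is the conservation of the WKB periods of a Lax pair. This idea is well established; see \cite{BM,Iw,KT,Sh}. In particular Kawai and Takei \cite{KT} used WKB analysis to construct formal transformations of another kind, namely local reductions to ${\rm P}_{\rm I}$ near a turning point. Our observation is that multiplying the periods by $n$ is an operation with rational coefficients to all orders.

\medskip
We begin with the setting. In the convention of Okamoto \cite{Ok}, the \PIII\ system $\{Q,P;T,H\}$ with parameters $\bv=(v_1,v_2)\in\C^2$ has
\[
 TH=Q^2P^2-(Q^2+v_1Q-T)P+\tfrac12(v_1+v_2)Q,\qquad H=\frac{d}{dT}\log\tau .
\]
Put $a=-2v_2$, $b=2(v_1+1)$ and
\[
 T=\frac{x^2}{4},\qquad Q=\frac{xy}{2},\qquad P=\frac{r+y-y^{-1}}{2y}+\frac{1+2v_1}{2xy}.
\]
Differentiation with respect to $x$ along solutions becomes
\begin{equation}\label{D}
\begin{gathered}
 D=\partial_x+X_0+x^{-1}X_1,\\
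 X_0=yr\,\partial_y+(y^2-y^{-2})\partial_r,\qquad X_1=(-r+ay+b/y)\partial_r .
\end{gathered}
\end{equation}
With $E=r^2-y^2-y^{-2}$ we have $X_0E=0$, $X_1E=-2r^2+2X_0(ay-b/y)$ and
\begin{equation}\label{TH}
 16\,TH=x^2(E+2)+2x\Big(r-ay+\frac{b-2}{y}\Big)+1-(b-2)^2 .
\end{equation}
The point symmetries we need are listed in Table \ref{sym}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
 & $y$ & $r$ & $x$ & $E$ & $a$ & $b$\\ \hline
$\iota_1$ & $-y$ & $r$ & $x$ & $E$ & $-a$ & $-b$\\
$\iota_2$ & $1/y$ & $-r$ & $x$ & $E$ & $-b$ & $-a$\\
$s_2$ & $iy$ & $-ir$ & $ix$ & $-E$ & $-a$ & $b$\\ \hline
\end{tabular}
\smallskip
\caption{Point symmetries of the system \eqref{D}.}\label{sym}
\end{table}

Let $K=\C(y,r)$, and let $\F=K((x^{-1}))$ with the derivation $D$. This field contains every rational function of $Q,P,\sqrt T$. Consider a second system $\{q,p;t,h\}$, with parameters $\bw$, whose scaled quantities we mark with a tilde. A \emph{transformation from $\bv$ to $\bw$ with scale factor $c\neq0$} is a solution $q\in\F$ of the second system, with $t=cT$, that does not lie in $\C((x^{-1}))$. Equivalently, with $\mu^2=c$ and $\tilde x=\mu x$, it is a pair $\tilde y,\tilde r\in\F$ such that $\tilde y\notin\C((x^{-1}))$ and
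\begin{equation}\label{target}
 D\tilde y=\mu\tilde y\tilde r,\qquad
 D\tilde r=\mu(\tilde y^2-\tilde y^{-2})+x^{-1}(-\tilde r+\tilde a\tilde y+\tilde b/\tilde y).
\end{equation}

For $E\ne\pm2$ the curve $\Gamma_E:\ r^2=y^2+E+y^{-2}$ has genus one and nonconstant $j$-invariant. On it $X_0=d/dz$, where $dz=dy/(yr)$. We take as origin the point $O$ where $y=0$ and $yr=-1$, and write $[n]$ for the map $z\mapsto nz$. Then $[-1]$ is $(y,r)\mapsto(-y,-r)$.

The involutions $\iota_1,\iota_2$ preserve $dz$, so they are translations, and the four points with $y\in\{0,\infty\}$ are the $2$-torsion. The four points with $r=0$ are fixed by the reflection $r\mapsto-r$, so they are the halves of one $2$-torsion point. These eight points therefore form a subgroup. Hence, if
\[
 U_1=\{(y,r)\in\C^2:\ yr\neq0,\ E\neq\pm2\},\qquad U_n=[n]^{-1}(U_1),
\]
then $U_n\subset U_1$, and $[n]:U_n\to U_1$ is an unramified covering of degree $n^2$.

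Let $I(E)$ be the vector of periods $I_\gamma=\oint_\gamma r^2dz$ over a basis of cycles. A prime will mean $d/dE$. Then
\begin{equation}\label{periods}
 \oint dz=2I',\qquad \oint X_1E\,dz=-2I,\qquad 4(E^2-4)I''+I=0 .
\end{equation}
The last equation follows by integrating $X_0\big((y^2-y^{-2})/r\big)=r^2-(E^2-4)/r^2$; compare the averaging in \cite{JL}. So $\det(I,I')$ is constant, and it is nonzero because $j$ is not constant. The space
\[
 M=KI\oplus KI'
\]
is stable under $\partial_y$ and $\partial_r$.

\begin{lemma}\label{nofirst}
No nonzero constant vector lies in $M$. The kernel of $D$ is $\C$ on $\F$, and is zero on $M((x^{-1}))$.
\end{lemma}

\begin{proof}
If $\alpha I+\beta I'$ is constant, then $\alpha,\beta\in\C(E)$, $\alpha=-\beta'$ and $4(E^2-4)\beta''+\beta=0$. Both exponents at infinity are $\frac12$, so $\beta=0$.

Now let $DF=0$, with $F=F_kx^k+F_{k-1}x^{k-1}+\cdots$. Then $X_0F_k=0$, so $F_k$ depends on $E$ only, and $X_0F_{k-1}+F_k'X_1E+kF_k=0$. By \eqref{periods}, $F_k'I_\gamma=kF_kI'_\gamma$ for every cycle $\gamma$, whence $F_k'=kF_k=0$. In the vector case this gives $F_k=0$. In the scalar case we subtract the constant and repeat.
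\end{proof}

There are, however, first integrals in which just one coefficient lies outside $M$. Put
\[
 g=2\int r^2dz-2(ay-b/y),
\]
taking the primitive that is odd in $z$.

\begin{lemma}\label{wkb}
There is a vector series $\nu=xI+\nu_0+\sum_{k\ge1}\nu_kx^{-k}$ with $D\nu=0$, whose coefficients are many-valued holomorphic functions on $U_1$ and polynomials in $a,b$. The $\nu_k$ with $k\ge1$, and all partial derivatives of $\nu_0$ in $y,r$, belong to $M$. Near $O$ one branch of $\nu_0$ is
\begin{equation}\label{nu0}
 \nu_0=-zI+gI' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\lambda\partial_\lambda$, $V=r+x^{-1}$ and
\[
 W=\lambda+y-\frac1{\lambda y^2}-\frac1{\lambda^2y}+\frac2x\Big(a+\frac b{\lambda y}\Big).
\]
We use the following version of the usual Lax pair (compare \cite{JM}): $\theta\Psi=\frac x4\mathcal A\Psi$ and $D\Psi=\mathcal B\Psi$, where
\[
 \mathcal A=\begin{pmatrix}V&\lambda-y\\ W&-V\end{pmatrix},\qquad
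 \mathcal B=\frac14\mathcal A+\frac y2\begin{pmatrix}0&1\\ \partial_yW&0\end{pmatrix}.
\]
The compatibility condition $D(x\mathcal A)-4\theta\mathcal B+x[\mathcal A,\mathcal B]=0$ holds. Its first row is \eqref{D}, and its lower left entry reduces to the identity $W+x\partial_xW-\theta W=(2\theta+1)\,y\partial_yW$.

Let $\rho^2=\lambda^2+E+\lambda^{-2}$, a second copy of $\Gamma_E$. The Riccati equation
\[
 \frac4x\,\theta\phi=W-2V\phi-(\lambda-y)\phi^2
\]
has a unique solution in powers of $x^{-1}$ with leading term $(\rho-r)/(\lambda-y)$, and the recurrence for its coefficients divides only by $2\rho$. The series $S=V+(\lambda-y)\phi=\rho+\sum_{k\ge1}S_kx^{-k}$ satisfies
\begin{equation}\label{ric}
 S^2+\frac4x\Big(\theta S-\lambda\frac{S-V}{\lambda-y}\Big)
 =\rho^2+\frac2x\Big(r+a(\lambda-y)-\frac b\lambda+\frac by\Big)+\frac1{x^2}.
\end{equation}
By compatibility, the error $\epsilon$ with which $\phi$ solves the Riccati equation of $\mathcal B$ obeys $\theta\epsilon=-\frac x2S\epsilon$. Comparing powers of $x$ gives $\epsilon=0$, and therefore $D(xS)=\theta(S+2y\phi)$.

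Let $S^-$ be the part of $S$ that is odd in $\rho$, and define
\[
 \nu=\oint\Big(xS^--\frac{a\lambda-(b-2)/\lambda}{\rho}\Big)\frac{d\lambda}{\lambda}.
\]
The subtracted periods are constant, because
\begin{equation}\label{dlog}
 X_0\log(r+y\pm y^{-1})=y\mp y^{-1}.
\end{equation}
Hence $D\nu=0$.

We claim that $S_k^-d\lambda/\lambda$ has no residues when $k\ge2$.
\begin{itemize}
\item At the branch points this holds because the form is odd.
\item Over $\lambda=0,\infty$, induction in \eqref{ric} gives $S_1=O(1)$ and $S_k=O(1/\rho)$.
\item At $(\lambda,\rho)=(y,r)$ all coefficients of $\phi$ are regular.
\item At $(y,-r)$ all coefficients of $\chi=1/\phi=\chi_0+O(x^{-1})$ are regular, by its own Riccati equation. Moreover
\[
 xS=x(W\chi-V)+4\theta\log\chi_0+4\theta\log(\chi/\chi_0),
\]
so only $S_1$ has a residue.
\end{itemize}
The forms $\rho\,d\lambda/\lambda$ and $d\lambda/(\lambda\rho)$ are a basis, over $K$, of the differentials of the second kind modulo exact ones. Thus $\nu_k\in M$ for $k\ge1$.

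The equation $D\nu=0$ contains $X_0\nu_0=-I-(X_1E)I'$ and $X_1\nu_0=-X_0\nu_1$. Since $X_0,X_1$ are independent over $K$, all derivatives of $\nu_0$ lie in $M$. Finally
\begin{equation}\label{S1}
 \rho S_1^-=-r\frac{\lambda+y}{\lambda-y}+a(\lambda-y)-\frac b\lambda+\frac by ,
\end{equation}
so with fixed contours $\nu_0=2(b/y-r)I'+O(y)$ near $O$. The Laurent expansion of $\nu_0$ in $z$ thus has no constant term, and integrating $X_0\nu_0$ gives \eqref{nu0}.
\end{proof}

We can now give the extension of \eqref{witte}.

\begin{proposition}\label{main}
Let $n\ge1$ and $\bv,\bw\in\C^2$ be arbitrary. There is exactly one transformation $\Phi_n=\Phi_n^{\bv,\bw}$ from $\bv$ to $\bw$ of the form
\begin{equation}\label{Phi}
 t=n^2T,\qquad \tilde y=\frac{q}{\sqrt t}=\sum_{k\ge0}Y_k(y,r)x^{-k},\qquad \tilde r=\sum_{k\ge0}R_k(y,r)x^{-k},
\end{equation}
with $(Y_0,R_0)=[n](y,r)$. Its coefficients are rational functions, regular on $U_n$ and polynomial in $\bv,\bw$. It has degree $n^2$ and is canonical in the sense that
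\begin{equation}\label{can}
 dp\wedge dq-dh\wedge dt=n^2(dP\wedge dQ-dH\wedge dT).
\end{equation}
Moreover $\Phi_m^{\bv,\bw}\circ\Phi_n^{{\bf u},\bv}=\Phi_{mn}^{{\bf u},\bw}$.
\end{proposition}

\begin{proof}
Use $(y,E)$ as local coordinates and put $\tilde E=E+\sum_{k\ge1}e_kx^{-k}$. We solve
\begin{equation}\label{mult}
 \tilde\nu(\tilde y,\tilde E,nx)=n\,\nu(y,E,x),
\end{equation}
with the branch \eqref{nu0} on both sides. The terms in $x$ agree. The terms in $x^0$ give
\begin{equation}\label{e1}
 e_1=g(z)-\frac1n\tilde g(nz).
\end{equation}
This lies in $K$. Indeed, $[n]$ acts as multiplication by $n$ on the de Rham cohomology of the curve over $\C(E)$, so $r^2-r^2\circ[n]$ is $X_0$ of an odd element of $K$.

For $k\ge1$ the terms in $x^{-k}$ give
\begin{equation}\label{rec}
 ne_{k+1}I'+Y_k\,(\partial_y\tilde\nu_0)\circ[n]=N_k ,
\end{equation}
where $N_k$ involves only $e_1,\dots,e_k$ and $Y_0,\dots,Y_{k-1}$. In $N_k$ the function $\tilde\nu_0$ occurs only through its derivatives, so $N_k\in M$ by Lemma \ref{wkb}. Now
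\[
 \partial_y\nu_0=-\frac{I+(X_1E)I'}{yr}
\]
is independent of $I'$ at every point of $U_1$. Hence \eqref{rec} has a unique solution $e_{k+1},Y_k$, which is rational, regular on $U_n$ and polynomial in the parameters. We define $\tilde r$ as the square root of $\tilde y^2+\tilde E+\tilde y^{-2}$ with leading term $R_0$.

Apply $D$ to \eqref{mult}. Since $\nu$ and $\tilde\nu$ are first integrals and the Jacobian of $\tilde\nu$ is a nonzero series, we obtain \eqref{target} with $\mu=n$. Conversely, for any transformation \eqref{Phi} with leading term $[n]$, the difference of the two sides of \eqref{mult} lies in $M((x^{-1}))$ and is killed by $D$. It vanishes by Lemma \ref{nofirst}. This proves uniqueness, and with it the composition law.

The field $\F$ is an unramified extension of $\C(\tilde y,\tilde r)((x^{-1}))$, with residue extension given by $[n]$. Its degree is therefore $n^2$.

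Both forms in \eqref{can} are closed and have $D$ in their kernel, so their ratio is an element of $\F$ killed by $D$. It is constant by Lemma \ref{nofirst}. At fixed $x$ we have $dP\wedge dQ=\frac x8\,dE\wedge dz$, and the leading terms show that the constant is $n^2$.
\end{proof}

\begin{remark}\label{remW}
In the scaled variables \eqref{witte} reads
\[
 \tilde y=\frac{2r}{y^2-y^{-2}},\qquad \tilde r=\frac1{\tilde y}-\frac{\tilde y}{2}(y^2+y^{-2})-\frac1{2x}.
\]
Its leading term preserves $E$, doubles $dz$ and fixes $O$. So Witte's transformation is $\Phi_2^{(-1,0),(0,0)}$. The next member of the family has $t=9T$ and
\[
 \tilde y=y\,\frac{3+4Ey^2+6y^4-y^8}{1-6y^4-4Ey^6-3y^8}+O(x^{-1}).
\]
\end{remark}

The next result shows that the family is complete. No assumption is made on the leading term.

\begin{proposition}\label{complete}
A transformation from $\bv$ to $\bw$ with scale factor $c$ exists if and only if $c=\pm n^2$ for a positive integer $n$. There are then exactly four, and each is some $\Phi_n$ followed by symmetries from Table \ref{sym}.
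\end{proposition}

\begin{proof}
Take a solution of \eqref{target}. The first equation gives $\tilde r=O(1)$. The second then forces $\tilde y=Y_0+Y_1x^{-1}+\cdots$ with $Y_0\ne0$. Write $\tilde r=R_0+\cdots$.

Suppose that $X_0Y_0=0$. Then $R_0=0$ and $Y_0^4=1$, and the first nonconstant coefficient satisfies $X_0^2Y_k=\pm4\mu^2Y_k+{\rm const}$. Since $X_0$ raises the order of every pole on $\Gamma_E$, we get $Y_k\in\C(E)$. The equation then makes $Y_k$ constant, a contradiction.

So $Y_0$ is nonconstant on $\Gamma_E$. The leading term of $\tilde E$ is killed by $X_0$, and we write $\tilde E=f(E)+e_1x^{-1}+\cdots$. If $f=\pm2$, then $(X_0Y_0)^2=\mu^2(Y_0^2\pm1)^2$, which is impossible at a zero of $Y_0^2\pm1$. Thus $(Y_0,R_0)$ maps $\Gamma_E$ onto the smooth curve $\Gamma_{f(E)}$ and pulls $dz$ back to $\mu\,dz$.

Let $\tilde\gamma$ be the image of a cycle $\gamma$. The terms in $x^{-1}$ of $D\tilde E$ give $f'X_1E+X_0e_1=(\tilde X_1E)(Y_0,R_0)$. By \eqref{periods},
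\[
 I_{\tilde\gamma}(f)=\mu f'I_\gamma(E),\qquad I'_{\tilde\gamma}(f)=\mu I'_\gamma(E).
\]
The first equation shows that $f'\ne0$. Differentiating it and using the second gives $f''=0$. The differential equation in \eqref{periods} now gives $f^2-4=f'^2(E^2-4)$, so $f=\pm E$.

After applying $s_2$ to the image, which changes the sign of $c$, we may assume that $f=E$. As $j$ is not constant, $\mu$ is an integer, and we may choose the square root $\mu=n>0$. The leading term is then $[n]$ followed by translation by a point defined over $\C(E)$.

The functions $\xi=2y(y+r)$ and $\eta=2y(\xi+E)$ satisfy $\eta^2=(\xi^2-4)(\xi+E)$. This is the Legendre curve, whose only points over $\C(E)$ are its four $2$-torsion points \cite{MP}. The corresponding translations are generated by $\iota_1,\iota_2$, and Proposition \ref{main} completes the proof.
\end{proof}

We turn to the meaning of $\Phi_n$ for actual solutions. Let $\cC$ be a path tending to infinity in the $x$-plane on which arc length is $O(|x|)$. Call a continuous function $(y,r)$ on $\cC$ \emph{$n$-admissible} if it eventually stays in a compact subset of $U_n$ and $E$ tends to a limit.

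This is the generic behaviour of solutions. Shimomura \cite[Theorems 2.1--2.3]{Sh} considers any ray off the real and imaginary axes, and any solution whose monodromy data avoid an explicit hypersurface. He shows that $1/y$ is a multiple of a Jacobi ${\rm sn}$ function, with argument linear in $x$ up to $O(x^{-\epsilon})$, in a strip about the ray from which discs about the poles are removed. Such a solution is $n$-admissible on a path in the strip that skirts the points where this elliptic function leaves $U_n$.

\begin{proposition}\label{exact}
Let $Q$ be a solution with parameters $\bv$ that is $n$-admissible on $\cC$. There is exactly one solution $q$ with parameters $\bw$ for which \eqref{Phi}, evaluated on $Q$, holds as an asymptotic expansion along $\cC$. The map $Q\mapsto q$ is holomorphic in the initial values and satisfies \eqref{can}. Every $q$ that is $1$-admissible on $n\cC$ has exactly $n^2$ preimages.
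\end{proposition}

\begin{proof}
We use the truncations $\nu^{[N]}$ of $\nu$ after the term in $x^{-N}$ as approximate constants of motion, in the spirit of \cite{CCH}. Continue them along an admissible function. Since $E$ converges, $I$ and $I'$ are bounded. By Lemma \ref{wkb}, so are the $\nu_k$ with $k\ge1$ and the derivatives of all the $\nu_k$, on neighbourhoods of fixed size.

In the coordinates $(y,xE)$ the Jacobian matrix of $\nu^{[N]}$ is $(\partial_y\nu_0,I')+O(x^{-1})$. It is bounded, with bounded inverse and bounded derivatives. So $\nu^{[N]}$ is a holomorphic chart, uniformly bi-Lipschitz for large $x$, on balls of fixed radius about the given function. In this chart the equations of motion read $d\nu^{[N]}/dx=O(x^{-N-1})$. Integration from infinity and the contraction principle give two facts.
\begin{enumerate}
\item[(a)] On an admissible solution $\nu^{[1]}$ has a limit ${\bf c}\in\C^2$, and $\nu^{[N]}={\bf c}+O(x^{-N})$ for all $N\geq1$.
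\item[(b)] If $\nu^{[1]}\to{\bf c}$ on an admissible function, then every vector near ${\bf c}$ is the limit for exactly one solution in these balls. The solution depends holomorphically on the vector.
\end{enumerate}
Letting $x\to\infty$ in the Jacobian determinant also shows that $dP\wedge dQ$ is a multiple of $dc_1\wedge dc_2$, by a constant independent of the parameters.

Let $Q$ have limit ${\bf c}$. A long truncation of \eqref{Phi}, evaluated on $Q$, is $1$-admissible on $n\cC$. By the analytic continuation of \eqref{mult} it has $\tilde\nu^{[N]}=n{\bf c}+O(x^{-N})$. Now (b) supplies a solution $q$ with limit $n{\bf c}$. By (a) and the bi-Lipschitz property, $q$ has the expansion \eqref{Phi}, and by (b) it is the only solution that does. In these coordinates the map is ${\bf c}\mapsto n{\bf c}$, so it is holomorphic and satisfies \eqref{can}.

Finally, a $1$-admissible $q$ has $n^2$ lifts under $[n]:U_n\to U_1$. Each lift determines a formal inverse of $\Phi_n$, and the same argument yields exactly one solution with that expansion. Any preimage of $q$ must follow one of these lifts, and so is one of these solutions.
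\end{proof}

It remains to explain why $n=2$ and Witte's parameters are special.

\begin{proposition}\label{diverge}
The series $\sum Y_kx^{-k}$ of $\Phi_n^{\bv,\bw}$ converges for large $|x|$ at each point of some nonempty open set if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $n=1$, and $w_1+w_2\equiv\pm(v_1+v_2)$ and $w_1-w_2\equiv\pm(v_1-v_2)$ modulo $4\Z$, with independent signs.
\item[(ii)] $n=2$, both $v_1\pm v_2$ are odd integers, and both $w_1\pm w_2$ lie in $4\Z$.
\end{enumerate}
In case {\rm(i)} it is a B\"acklund transformation. In case {\rm(ii)} it is \eqref{witte} composed with B\"acklund transformations.
\end{proposition}

\begin{proof}
Okamoto's reflection $s_1$ exchanges $v_1$ and $v_2$, fixes $P$, and sends $Q$ to $Q+(v_2-v_1)/(2(P-1))$. Its leading term is the identity, so it is a $\Phi_1$, as are its conjugates by the symmetries in Table \ref{sym}. These act on either of the numbers $d=v_1\pm v_2$ by $d\mapsto-d$ and $d\mapsto-4-d$, fixing the other. Together with Remark \ref{remW} and the composition law, this proves sufficiency and the last two assertions.

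For necessity we examine the most singular part of $Y_k$ at $E=-2$, in four steps.

\smallskip
\emph{The degrees grow linearly.} The regular functions on $U_n$ form a ring $\C[y,r,1/\Delta]$. Measure an element by its least degree in $y,r,1/\Delta$, and do likewise on $U_1$. Differentiation adds a bounded amount to the degree, and composition with $[n]$ multiplies it by a bounded factor.

Suppose that $u_k$, $k\ge1$, is given recursively as a sum of terms $c\,u_{k_1}\cdots u_{k_j}$, where $l=k-\sum k_i\ge0$, either $l\ge1$ or $j\ge2$, and $\deg c\le C(l+j)$. Then $\deg u_k\le2C(2k-1)$ by induction, because $l+j\le2(2l+j-1)$. One differentiation of a factor can be absorbed in $C$.

Applied to \eqref{ric}, with $\lambda^{\pm1}$, $(\lambda-y)^{-1}$ and $\rho^{\pm1}$ adjoined, this shows that $S_k$ has degree $O(k)$. The pairwise resultants of $\lambda$, $\lambda-y$ and $\lambda^4+E\lambda^2+1$, and the discriminant of the last, are units on $U_1$. So Hermite's reduction of $S_k^-d\lambda/\lambda$ to the two basic forms takes $O(k)$ rounds, each adding a bounded amount to the degree. Thus the coordinates of $\nu_k$ in $M$ have degree $O(k)$.

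The same induction now applies to \eqref{rec} with $u_k=(e_{k+1},Y_k)$. Here $c$ involves the $\nu_i,\tilde\nu_i$ with $i\le l$, at most $l+j+1$ differentiations, and at most $l+1$ factors $e_1$. Hence $Y_k$ is a polynomial of degree $O(k)$ divided by $\Delta^{O(k)}$.

Assume now that the series converges on an open set. Baire's theorem gives $|Y_k|\le C^k$ on a ball. Bernstein's growth inequality for polynomials then gives such a bound on every compact subset of $U_n$.

\smallskip
\emph{The periods near $E=-2$.} Put $\delta=E+2$ and $x=\kappa/\delta$. Work on the branch through $O$, near a small $y\neq0$, and let $\cO$ be the ring of functions holomorphic in $(y,\delta)$ at $\delta=0$. At $\delta=0$ we have $r=y-y^{-1}$ and $g=2(y+y^{-1}-ay+b/y)$.

Write $\lambda=e^\xi$, so that $\rho^2=4\sinh^2\xi+\delta$. For small $\delta>0$ take as cycles the circle $|\xi|=1$ and the boundary of the rectangle $|{\rm Re}\,\xi|\le1$, $0\le{\rm Im}\,\xi\le\pi$. Choose $\rho>0$ on the lower side of the rectangle. Then $\rho<0$ on its upper side, and its period $\oint\rho\,d\xi$ tends to $-8$. Rescale the two components of $I$ and $\nu$ by constants, the second by $-\frac18$, so that
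\[
 I^\circ=\delta+O(\delta^2),\qquad I^\Box=1+\beta\delta+O(\delta^2)+\tfrac1{16}I^\circ\log\delta .
\]
Here $\beta$ is a constant, and the logarithmic term is dictated by \eqref{periods}. Clearly $\nu_k^\circ\in\cO$.

By induction in \eqref{ric}, $\rho^{2k-1}S_k$ is a polynomial in $\rho$ and $\theta\rho$, with coefficients holomorphic on the closed rectangle up to $\delta=0$. As $\theta\rho$ is bounded on the contour, $S_k=O(|\rho|^{1-2k})$ there. Near $\lambda=\pm1$ put $\lambda=\pm e^{s\sqrt\delta}$ and $S=\sqrt\delta\,\hat S$. Then \eqref{ric} tends, term by term in $\kappa^{-1}$, to
\[
 \hat S^2+\frac4\kappa\frac{d\hat S}{ds}=4s^2+1+\frac{2c_\pm}\kappa,\qquad c_\pm=\frac g2\mp2(v_1+v_2),
\]
where $c_\pm$ is the value of \eqref{S1} at $\lambda=\pm1$. This is the Riccati equation, for $\kappa\hat S/4$, of Weber's equation
\[
 \frac{d^2\psi}{ds^2}=\Big(\frac{\kappa^2s^2}4+\kappa(\alpha\mp m)\Big)\psi,\qquad \alpha=\frac{\kappa+g}{16},\quad m=\frac{v_1+v_2}4 .
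\]

Let $B_{2j}$ denote the Bernoulli polynomials and put
\[
 \Sigma_m(\alpha)=\sum_{j\ge1}\frac{B_{2j}(\frac12+m)}{2j(2j-1)}\,\alpha^{1-2j}.
\]
We use the known Voros coefficient of Weber's equation \cite{Ta}, in the following form. For the potential $\kappa^2(s^2/4+\omega)$, $\omega>0$, and the positive square root, the odd part of the WKB series without its leading term has integral $-\Sigma_0(\kappa\omega)$ over the real line. The second $\omega$-derivative of the leading term has integral $-\kappa/\omega$.

Substitute $\kappa\omega=\alpha\mp m$ and expand in $\kappa^{-1}$. By dominated convergence, $\delta^k\nu_k^\Box$ has a limit $\ell_k$ for each $k\ge1$. The two horizontal sides contribute with the same sign, and $\sum\ell_k\kappa^{-k}$ consists of the negative powers of $\kappa$ in
\[
 \tfrac12\sum_\pm\big[(\alpha\mp m)\log(\alpha\mp m)+\Sigma_0(\alpha\mp m)\big]=\alpha\log\alpha+\Sigma_m(\alpha).
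\]
The equality follows by comparing two forms of Stirling's series for $\log\Gamma(\frac12+\alpha\mp m)$.

The coordinates of $\nu_k$ in $M$ are rational, so these limits show that $\nu_k\in\delta^{-k}(\cO I+\cO I')$. Write $\nu^\Box=x+\frac1{16}\nu^\circ\log\delta+\nu^*$. Then $\nu^\circ,\nu^*\in\cO((\kappa^{-1}))$, and with \eqref{nu0} we find at $\delta=0$
\begin{equation}\label{limit}
 \nu^\circ=16\alpha,\qquad \nu^*=16\beta\alpha-z+\alpha\log(16\alpha/\kappa)+\Sigma_m(\alpha).
\end{equation}

\smallskip
\emph{The limit of the transformation.} The space $\cO I+\cO I'$ is stable under $\partial_y$ and $\delta\partial_\delta$. Induction in \eqref{rec} therefore gives $\delta^kY_k,\ \delta^ke_{k+1}\in\cO$. With $\tilde\kappa=nx(\tilde E+2)$, equation \eqref{mult} becomes
\[
 \tilde\nu^\circ=n\nu^\circ,\qquad \tilde\nu^*+\tfrac1{16}\tilde\nu^\circ\log\frac{\tilde\kappa}{n\kappa}=n\nu^*,
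\]
and we may put $\delta=0$ in it. By \eqref{limit}, with $\tilde m=(w_1+w_2)/4$, we obtain $\tilde\alpha=n\alpha$ and
\begin{equation}\label{stirling}
 \tilde z-nz=\Sigma_{\tilde m}(n\alpha)-n\Sigma_m(\alpha).
\end{equation}

\smallskip
\emph{Conclusion.} By the first step and the maximum principle on a small circle $|\delta|={\rm const}$, the values of $\delta^kY_k$ at $\delta=0$ are $O(C^k)$. So the series \eqref{stirling} converges. Since
\[
 \sum_{j\ge0} B_{2j}(\tfrac12+m)\frac{s^{2j}}{(2j)!}=\frac{s\cosh ms}{2\sinh(s/2)},
\]
the function
\[
 \frac{\cosh ms}{\sinh(s/2)}-\frac{\cosh(\tilde ms/n)}{n\sinh(s/2n)}
\]
has no pole with $s\ne0$. Consider $s=2\pi i$ and $s=4\pi i$.
\begin{itemize}
\item For $n\ge3$ we get $\cos2\pi m=\cos4\pi m=0$, which is impossible.
\item For $n=2$ we get $\cos2\pi m=0$ and then $\cos2\pi\tilde m=1$.
\item For $n=1$ we get $\cos2\pi m=\cos2\pi\tilde m$.
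\end{itemize}
These are the stated conditions on $v_1+v_2$ and $w_1+w_2$. Conjugation by $s_2$, which fixes $O$ and changes the signs of $v_2$ and $w_2$, gives those on the differences.
\end{proof}

\begin{remark}
For Witte's parameters $m=-\frac14$ and $\tilde m=0$. The right side of \eqref{stirling} then vanishes, by Legendre's duplication formula for the Gamma function.
\end{remark}

Lastly we extend the identities for the Hamiltonians and $\tau$-functions. Let $H_j,\tau_j$, $1\le j\le n^2$, belong to the $n^2$ formal inverse branches of $\Phi_n^{\bv,\bw}$, and let $h,\tilde\tau$ belong to the image.

\begin{proposition}\label{tau}
There are rational functions $G_k(\tilde y,\tilde r)$, regular on $U_1$, such that the factor
\[
 \mathcal G=T^{\kappa_0}(\tilde E+2)^{\kappa_+}(\tilde E-2)^{\kappa_-}\exp\sum_{k\ge1}G_kx^{-k},
\]
with exponents
\[
\begin{split}
 \kappa_0&=\frac{n^2(v_2^2-v_1^2)-(w_2^2-w_1^2)}8-\frac{n^2-1}{12},\\
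 \kappa_\pm&=\frac{n^2(v_1\pm v_2)^2-(w_1\pm w_2)^2}{16}-\frac{n^2-1}{12},
\end{split}
\]
satisfies
\begin{equation}\label{prod}
 \sum_{j=1}^{n^2}TH_j=th+T\frac d{dT}\log\mathcal G,\qquad
 \prod_{j=1}^{n^2}\tau_j(T)={\rm const}\cdot\mathcal G\,\tilde\tau(n^2T).
\end{equation}
For the $n^2$ preimages in Proposition \ref{exact}, both identities hold as asymptotic expansions along $\cC$.
\end{proposition}

\begin{proof}
Let $\cL$ be the space of expressions $\kappa\log x+\sum c_i\log f_i+G$, with $\kappa,c_i\in\C$, $f_i\in K^*$ and $G\in\F$. We use two facts about it.

First, a closed rational $1$-form in $(y,r)$ has a primitive that is a rational function plus logarithms. If a Laurent series $\sum\Lambda_kx^k$ of such primitives has its $D$-derivative in $\F$, then $k\Lambda_k\in K$. So the series lies in $\cL$.

Second, if $\Lambda\in\cL$ and $D\Lambda=fx^{-1}+O(x^{-2})$, then
\begin{equation}\label{reduced}
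 \Lambda=\kappa\log x+G(E)+O(x^{-1}),\qquad \oint f\,dz=2\kappa I'-2G'I .
\end{equation}
Indeed, for a leading term $\Lambda_kx^k$ with $k\ge1$, the argument of Lemma \ref{nofirst} shows that $k\Lambda_kI'-\Lambda_k'I$ is a period vector of logarithms, hence constant. That lemma then gives $\Lambda_k=0$, and the next two orders give \eqref{reduced}. We call $\kappa\log x+G(E)$, modulo constants, the \emph{class} of $\Lambda$.

\smallskip
\emph{Existence of $\mathcal G$.} In the variables $u=\log y$ and $\varpi=xr$, the system \eqref{D} has Hamiltonian $\cH=\frac12xE-ay+b/y$. Put $\vartheta=\varpi\,du-\cH\,dx$, $L=\vartheta(D)$ and $\sigma=D\log\tau$. Since $L+D(x\cH)=\frac12xE$, formula \eqref{TH} gives
\begin{equation}\label{action}
 4\sigma=L+D(x\cH+u)-ay+\frac{b-2}y+x+\frac{1-(b-2)^2}{2x}.
\end{equation}
This is an instance of the relation between the $\tau$-function and the action in \cite{IP}.

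Let $Z$ be the derivative of $\Phi_1^{\bv,\bw}$ with respect to $\tilde a$ at $\bw=\bv$. By \eqref{can} it is a symplectic vector field, so $Z=(\partial_uA_+)\partial_\varpi-(\partial_\varpi A_+)\partial_u$ for a series $A_+$ of primitives as above. Differentiating \eqref{target} gives $[D,Z]=y\partial_\varpi$. After adding a function of $x$ to $A_+$, this means that $DA_+=y$. Likewise the derivative with respect to $\tilde b$ has a Hamiltonian $-A_-$ with $DA_-=1/y$. Thus $A_\pm\in\cL$, with coefficients polynomial in the parameters, and $4\sigma-L\in D\cL$.

By \eqref{can} the form $\tilde\vartheta-n^2\vartheta$ is closed, so its value on $D$ lies in $D\cL$. Consequently, with $\tilde\sigma=D\log\tilde\tau(n^2T)$, we have $\sigma-\tilde\sigma/n^2\in D\cL$. Summing over the inverse branches is a field trace. It commutes with $D$ and sends $\log f$ to the logarithm of the norm of $f$. Hence
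\begin{equation}\label{trace}
 \sum_j\sigma_j-\tilde\sigma=D\Lambda ,
\end{equation}
with $\Lambda$ in the space $\cL$ of the image. All the primitives used are holomorphic on $U_n$, so the coefficients of $\Lambda$ are holomorphic on $U_1$.

By \eqref{TH} and \eqref{e1},
\[
 \sigma-\frac{\tilde\sigma}{n^2}=\zeta(z)-\frac{\zeta(nz)}n+O(x^{-1}),\qquad \zeta=\frac14\Big(r-\frac2y-\int r^2dz\Big).
\]
The odd function $\zeta$ has a simple pole at $O$, and its poles at the other three $2$-torsion points cancel. The trace of $\zeta(z)-\zeta(nz)/n$ is thus an odd elliptic function with at most one simple pole, and so it vanishes. Therefore \eqref{reduced} applies to \eqref{trace}. It remains to find the class $C_n(\bv,\bw)$ of $\Lambda$.

\smallskip
\emph{The case $n=1$.} Let $f_\pm=r+y\pm y^{-1}$, so that $f_\pm(r-y\mp y^{-1})=E\mp2$. Using $\oint y^{\pm2}dz=\frac12I-EI'$ we find
\[
 \oint X_1\log f_\pm\,dz=(a\pm b)I'-\frac{2+a\pm b}{2(E\mp2)}\,I .
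\]
By \eqref{dlog} and \eqref{reduced}, up to constants,
\begin{equation}\label{Apm}
 A_+\mp A_-=\log f_\pm-\frac{2+a\pm b}4\log(E\mp2)-\frac{a\pm b}2\log x+O(x^{-1}).
\end{equation}

Let $\nabla=\partial_a+Z$, or its analogue for $b$, and let $A$ be the corresponding Hamiltonian $A_+$ or $-A_-$. Then $\nabla$ commutes with $D$, and $\nabla y$ and $\nabla r$ are $O(x^{-1})$. Hamilton's equations give
\[
 \nabla L=D(\varpi\nabla u)+y\nabla a-y^{-1}\nabla b,\qquad
 \varpi\nabla u+\nabla(x\cH)=-x\,\partial_xA\big|_{y,r}.
\]
The last expression is a constant plus $O(x^{-1})$. So \eqref{action} yields
\[
 4\nabla\sigma=D\Big(-a\nabla A_++(b-2)\nabla A_--\tfrac12\nabla\big((b-2)^2\big)\log x+O(x^{-1})\Big).
\]
Inserting \eqref{Apm} gives $\nabla\sigma=D\big(\nabla\Theta+O(x^{-1})\big)$, where
\[
 \Theta(\bv)=\frac{v_2^2-v_1^2}4\log x+\sum_\pm\frac{(v_1\pm v_2)^2}{16}\log(E\pm2).
\]
By the composition law, the derivative of $\tilde\sigma$ with respect to $\bw$ is the pull-back under $\Phi_1$ of $\nabla\sigma$ at $\bw$. This pull-back does not alter the coefficient of $x^{-1}$. Integrating in $\bw$ and using \eqref{reduced}, we obtain $C_1(\bv,\bw)=\Theta(\bv)-\Theta(\bw)$.

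\smallskip
\emph{General $n$.} The composition law gives
\[
 C_{mn}({\bf u},\bw)=m^2C_n({\bf u},\bv)+C_m(\bv,\bw).
\]
Hence $d_n=C_n(\bv,\bw)-n^2\Theta(\bv)+\Theta(\bw)$ is independent of the parameters, and $4d_n+d_2=d_{2n}=n^2d_2+d_n$. Thus $d_n=\frac13(n^2-1)d_2$.

We read off $d_2$ from Witte's transformation, whose four inverse branches are permuted by $\iota_1,\iota_2$. By \eqref{TH} and Remark \ref{remW},
\[
 16\sum_j TH_j=4x^2(E+2)-12,\qquad 16\,th=4x^2(E+2).
\]
So $C_2((-1,0),(0,0))=-\frac32\log x$, and $d_2=-\frac12\log x-\frac14\log(E^2-4)$. This gives the stated exponents.

For actual solutions, the first identity in \eqref{prod} holds asymptotically by Proposition \ref{exact}. The second follows by integration along $\cC$.
\end{proof}

\begin{remark}
In Witte's case $\kappa_\pm=0$ and $\mathcal G=T^{-3/4}$. He refers two of the four branches to the parameters $(0,\pm1)$, which adds $\frac14$ to each of their $TH_j$. With this change \eqref{prod} becomes his identity $T^{1/4}\tau_W\tau_S\tau_E\tau_N=\tilde\tau(4T)$.
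\end{remark}

\end{document}
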